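\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\wick}[1]{{:}\,#1\,{:}_\epsilon}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}

\title{Hermite Processes and Wick Powers Are Determined by Their Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hermite process of any order is the only process with its joint moments. The method of moments is therefore valid for non-central limit theorems of every order. This holds even though, for order $3$ and all orders from $5$ on, no finite-dimensional distribution of the process is determined by its moments. For these orders we show that the process observed on a set of times is moment-determinate exactly when the set has no gap. For orders $1$, $2$ and $4$ it is always moment-determinate. The positive result extends to Wick powers of vector-valued fractional and log-correlated Gaussian fields in any dimension, observed on any open set. This includes all Wick powers of the planar massive free field.
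\end{abstract}

\textbf{MSC Classification (2020)}: 60F17, 60G18, 44A60.

\section{Introduction}\label{Sec:Intro}

Let $(X_k)$ be a centered stationary sequence whose covariance decays like a non-summable power. Its partial sums then grow faster than $n^{1/2}$, and their scaling limit need not be Gaussian. The basic limits in such \emph{non-central limit theorems} are the Hermite processes \cite{DM,T79}
\begin{equation}\label{eq:Herm}
Z_{p,\beta}(t)=a_{p,\beta}\int_{\R^p}'\Big(\int_0^t\prod_{j=1}^p(s-x_j)_+^{\beta/2-1}ds\Big)W(dx_1)\cdots W(dx_p),\qquad t\ge0 .
\end{equation}
Here $p\ge1$ is the order, $1-1/p<\beta<1$, the integral is a multiple Wiener--It\^o integral, and $a_{p,\beta}>0$ is chosen so that $\E Z_{p,\beta}(1)^2=1$. The process has stationary increments and is self-similar with index $H=1-p(1-\beta)/2$.

The joint moments of $Z_{p,\beta}$ are explicit sums over diagrams. Taqqu \cite{T77} obtained them as limits of moments of partial sums before convergence in law was known for general $p$. To pass from moments to laws, one needs to know that the moments identify the limit. This is clear for $p\le2$, since exponential moments exist. For $p\ge3$ the tails are of order $\exp(-cx^{2/p})$ and Carleman's condition fails. Berg \cite{Berg} and Slud \cite{Slud} showed that Gaussian polynomials of such degrees are typically not determined by their moments.

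The method of moments has accordingly been regarded as unavailable for $p\ge3$. A recent instance is the work of Bai \cite{Bai} on sequences
\begin{equation}\label{eq:flow}
X_k=\int_{E^p}'f(T^kx_1,\ldots,T^kx_p)\,M(dx_1)\cdots M(dx_p),
\end{equation}
where $T$ is a conservative transformation preserving an infinite measure and $M$ is an infinitely divisible random measure. Convergence of all joint moments to those of a Hermite process is proved there for every $p$. Convergence in law is deduced for $p\le2$ and, for lack of moment determinacy, is conjectured for $p\ge3$. The same obstruction is noted in \cite[Section 3]{BaiRep}.

We show that the obstruction disappears if the moments at all times are used together. For $p=3$ and $p\ge5$, each vector $(Z_{p,\beta}(t_1),\ldots,Z_{p,\beta}(t_r))$ does share its moments with vectors of a different law. However, none of those vectors can be extended to a process on an interval $[0,\tau]$ with the correct joint moments. Theorem \ref{Thm:Herm} solves the moment problem for every order and every set of times; see Table \ref{tab}. Theorem \ref{Thm:Wick} gives the positive result for Wick powers of Gaussian fields on $\R^d$. As a consequence, any moment computation with a Hermite limit proves a limit theorem, whatever the model.

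\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Set of times & $p=1,2$ & $p=4$ & $p=3$ or $p\ge5$\\ \hline
With a gap (e.g.\ finite) & determinate & determinate & indeterminate\\ \hline
Dense in an interval $(0,\tau)$ & determinate & determinate & \textbf{determinate}\\ \hline
\end{tabular}
\caption{The moment problem for $Z_{p,\beta}$. The column $p=1,2$ is classical, and the indeterminate entry extends \cite{Berg,Slud}. The entry in bold is the main result.}\label{tab}
\end{table}

The proof draws on three earlier ideas. Chronopoulou, Tudor and Viens \cite{CTV} found that the renormalized quadratic variation of a Hermite process converges in $L^2$ to an element of the second chaos. We need a version of this for fields. In the theory of focusing Gibbs measures, a cutoff on the Wick square is used to obtain exponential moments of a higher Wick power \cite{Bour}. A single cutoff is already insufficient for the fourth power of a log-correlated field \cite{OST}; we show that cutoffs at all positions and scales suffice for every power. Finally, conditioning on a determinate subfamily is related to the fibre method for finite-dimensional moment problems \cite{PS}. That a determinate law can have an indeterminate marginal was observed by Petersen \cite{Pet}. To our knowledge, determinacy of Hermite processes of order $p\ge3$ has not been established before.

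Section \ref{Sec:prelim} collects facts on the moment problem and on Gaussian fields. The results are stated in Section \ref{Sec:main} and proved in Section \ref{Sec:proofs}.

\section{Preliminaries}\label{Sec:prelim}

We write $\wh f(k)=\int e^{-ik\cdot x}f(x)dx$, $\langle k\rangle=1+|k|$ and $x_\pm=\max(\pm x,0)$. For $k=(k_1,\ldots,k_j)\in(\R^d)^j$ we put $\bar k=k_1+\cdots+k_j$. The Euclidean norm of a vector, matrix or tensor is $|\cdot|$. For an open set $O\subset\R^d$, $\cl B(O)$ is the space of bounded real Borel functions with compact support in $O$. The letters $C$ and $c$ stand for positive constants that may differ at each occurrence.

\subsection{Background on the moment problem}

Let $L^{\infty-}=\bigcap_{q<\infty}L^q(\Omega)$, with the topology given by all the $L^q$ norms. It is a complete metrizable algebra with continuous multiplication. A family $X=(X_i)_{i\in J}$ in $L^{\infty-}$ is \emph{determinate} if every family $(X_i')_{i\in J}$ with finite moments, on any probability space, that satisfies
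\[
\E[X'_{i_1}\cdots X'_{i_r}]=\E[X_{i_1}\cdots X_{i_r}]\qquad\text{for all }r\ge1,\ i_1,\ldots,i_r\in J,
\]
has the same finite-dimensional distributions as $X$.

Let $\cl A(X)$ be the closure in $L^{\infty-}$ of the polynomials in the $X_i$. For a closed subalgebra $\cl A$ containing the constants, set
\[
\Sigma(\cl A)=\{B:\ 1_B\in\cl A\}.
\]
This is a $\sigma$-field, since it is stable under complements, finite intersections and monotone limits. We call $X$ \emph{complete} if $\sigma(X)\subset\Sigma(\cl A(X))$. Equivalently, the polynomials in $X$ are dense in $L^q(\sigma(X))$ for every $q<\infty$. Note that
\begin{equation}\label{eq:meas}
\text{a complete family contained in $\cl A$ is $\Sigma(\cl A)$-measurable.}
\end{equation}
In particular, a union of complete families is complete. The next lemma is of a classical kind (cf.\ \cite{BC} and \cite[Chapter 14]{Sch}).

\begin{Lem}\label{Lem:complete}
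\textup{(a)} A complete family is determinate.

\textup{(b)} A random variable $X$ with $\E e^{c\sqrt{|X|}}+\E e^{cX_-}<\infty$ for some $c>0$ is complete.
\end{Lem}
\begin{proof}
(a) Let $X'$ have the same joint moments as $X$. For polynomials $\pi$, the map $\iota:\pi(X)\mapsto\pi(X')$ preserves expectations and all $L^{2n}$ norms. It is thus well defined, and it extends to a continuous algebra homomorphism on $\cl A(X)$ that preserves expectations. By completeness, $X_i^{(n)}=X_i1_{\{|X_i|\le n\}}$ belongs to $\cl A(X)$. For finite $J_0\subset J$, the vector $(\iota X_i^{(n)})_{i\in J_0}$ has the same moments as the bounded vector $(X_i^{(n)})_{i\in J_0}$, and so the same law. Let $n\to\infty$.

(b) Let $Y\in L^r(\sigma(X))$, $r>1$, satisfy $\E[YX^n]=0$ for all $n\ge0$. By duality it is enough to show that $Y=0$. For small $\delta>0$, H\"older's inequality gives $\E[|Y||X|^ne^{\delta X_-}]\le C^{n+1}(2n)!$. The function $G(z)=\E[Ye^{-zX}]$ is therefore bounded and continuous on the strip $0\le\Re z\le\delta$, and analytic inside it. By Taylor's formula, $|G(z)|\le C^{n+1}|z|^n(2n)!/n!$ for all $n$. Optimizing in $n$ gives $|G(z)|\le Ce^{-c/|z|}$, so $\int_0^1\log|G(iy)|dy=-\infty$. For a bounded analytic function this forces $G\equiv0$. Then $Y=0$ by uniqueness of Fourier transforms.
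\end{proof}

\subsection{Gaussian fields and multiple stochastic integrals}

Fix integers $d,m\ge1$ and an exponent $D\in[0,d)$. For $k\in\R^d$ and $r\ge0$ put
\[
w(k)=|k|^{D-d},\quad s(r)=(1+r)^D\quad\text{if }D>0;\qquad
w(k)=\langle k\rangle^{-d},\quad s(r)=\log(e+r)\quad\text{if }D=0.
\]

\begin{Ass}\label{ass}
$\xi=(\xi_1,\ldots,\xi_m)$ is a centered stationary real Gaussian generalized field on $\R^d$. It has a spectral density $g$, with values in the nonnegative Hermitian matrices and with $g(-k)=\overline{g(k)}$, such that
\[
|g(k)|\le Cw(k)\ \text{ for all }k,\qquad \int_{|k|\le K}g(k)dk\ge c\,s(K)\,\mathrm{Id}\ \text{ for all large }K.
\]
\end{Ass}

\begin{Rem}
The assumption holds for the self-similar fields with $g(k)=|k|^{D-d}a(k/|k|)$, $D>0$ and $a$ bounded, once linearly dependent components are discarded. It holds with $D=0$ for the massive free field on $\R^2$, for which $g(k)=(1+|k|^2)^{-1}$.
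\end{Rem}

Let $\HH$ be the real Hilbert space of functions $u:\R^d\to\mathbb C^m$ with $u(-k)=\overline{u(k)}$ and finite norm for the inner product $\langle u,v\rangle=\int v(-k)^\top g(k)u(k)dk$. Let $I_p$ be the multiple Wiener--It\^o integrals over $\HH$. We realize the field as $\xi_a(f)=I_1(\wh fe_a)$, where $(e_a)$ is the standard basis of $\R^m$. For $u\in\HH$ we have $gu\in L^1+L^2$, and the $\R^m$-valued function
\[
h_u(x)=\int e^{ik\cdot x}g(k)u(k)dk\qquad\text{satisfies}\qquad\E[\xi(f)I_1(u)]=\int fh_u .
\]
Let $w_j$ be the $j$-fold convolution of $w$, with $w_0=\delta_0$.

\begin{Lem}\label{Lem:conv}
Let $jD<d$. If $j\ge1$, then $w_j(k)\le Cw(k)s(|k|)^{j-1}$. If $j\ge0$ and $\psi$ is a Schwartz function, then
\begin{equation}\label{eq:conv}
\int\Big|\psi\Big(\frac{y-k}{K}\Big)\Big|w_j(k)dk\le C\,s(K+|y|)^j\Big(1+\frac{|y|}{K}\Big)^{-d},\qquad K\ge1,\ y\in\R^d.
\end{equation}
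\end{Lem}
\begin{proof}
If $D>0$, then $w_j(k)=c|k|^{jD-d}$ by the Riesz composition formula. If $D=0$, the first bound follows by induction: split $\int w_{j-1}(l)w(k-l)dl$ into the regions $|l|\le|k|/2$, $|k-l|\le|k|/2$, and the rest, on which $|k-l|\ge|l|/3$.

The bound \eqref{eq:conv} is clear for $j=0$. For $j\ge1$ and $r\ge1$, the first bound shows that $w_j$ has mass at most $Cs(r)^j$ on $\{|k|\le r\}$ and is at most $Cr^{-d}s(r)^j$ outside this ball. If $|y|\le2K$, use this with $r=K$. Otherwise use it with $r=|y|/2$, noting that $|\psi((y-k)/K)|\le C(K/|y|)^d$ on the ball.
\end{proof}

Let $P(y)=\langle\mathsf T,y^{\otimes p}\rangle$ be a real homogeneous polynomial of degree $p$ on $\R^m$, where $\mathsf T$ is a symmetric tensor and $pD<d$. The corresponding \emph{Wick power} of $\xi$ is
\[
\Phi_P(f)=I_p\big(\wh f(k_1+\cdots+k_p)\,\mathsf T\big),\qquad f\in\cl B(\R^d).
\]
It is well defined because
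\begin{equation}\label{eq:var}
\E|\Phi_P(f)|^2\le C\int|\wh f|^2w_p\le C(\|f\|_1^2+\|f\|_2^2).
\end{equation}
Take $d=m=1$, $g(k)=|k|^{-\beta}$ and $P(y)=y^p$, so that $D=1-\beta$. The frequency-domain representation of \eqref{eq:Herm} (see \cite{T79}) then lets us set
\begin{equation}\label{eq:ZPhi}
Z_{p,\beta}(t)=c\,\Phi_P(1_{[0,t]}).
\end{equation}

Fix an even $\phi\in C_c^\infty(\R^d)$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_\epsilon=\epsilon^{-d}\phi(\cdot/\epsilon)$ and define the smooth field $\xi^\epsilon(x)=\xi(\phi_\epsilon(\cdot-x))$. The Wick ordering of $P$ is the polynomial $\wick{P}(y)=\E P(y+i\xi^\epsilon(0))$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\wick{P}(y+h)=\sum_{|\alpha|\le p}\frac{h^\alpha}{\alpha!}\,\wick{\partial^\alpha P}(y).
\end{equation}
Moreover,
\[
\Phi^\epsilon_P(f):=\int f(x)\,\wick{P}(\xi^\epsilon(x))dx=I_p\Big(\wh f(\bar k)\prod_{j}\wh\phi(\epsilon k_j)\,\mathsf T\Big).
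\]
Hence $\Phi_P^\epsilon(f)\to\Phi_P(f)$ in $L^2$ as $\epsilon\to0$. Also, \eqref{eq:var} holds for $\Phi_P^\epsilon$ uniformly in $\epsilon$, and for complex $f$ as well.

We use the following standard facts \cite{Jan,NP}. On a finite sum of chaoses all $L^q$ norms are equivalent (hypercontractivity). An element $X$ of the $p$-th chaos satisfies $\E\exp(c|X|^{2/p})<\infty$ for some $c>0$. For symmetric $\kappa$,
\begin{equation}\label{eq:product}
I_p(\kappa)^2=\sum_{r=0}^p(p-r)!\binom pr^2I_{2r}(\kappa\otimes_{p-r}\kappa).
\end{equation}
We also use Borell's isoperimetric inequality \cite{Bor}, in the following form. View $\xi^\epsilon$ as a random continuous function on a closed cube. Let $\cl C$ be a closed set of such functions with $\Pb(\xi^\epsilon\in\cl C)\ge1/2$, and let $t\ge0$. Then, with probability at least $1-e^{-t^2/2}$,
\begin{equation}\label{eq:borell}
\xi^\epsilon=y+h\ \text{ on the cube, for some }y\in\cl C\text{ and }h=h_u*\phi_\epsilon\text{ with }\|u\|_\HH\le t.
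\end{equation}

\section{Main results}\label{Sec:main}

\begin{Thm}\label{Thm:Herm}
Let $p\ge1$ and $1-1/p<\beta<1$. Let $S\subset[0,\infty)$ with $\tau=\sup S\in(0,\infty]$. The family $(Z_{p,\beta}(t))_{t\in S}$ is determinate if and only if
\[
p\in\{1,2,4\}\qquad\text{or}\qquad S\cap(0,\tau)\text{ is dense in }(0,\tau).
\]
In these cases it is complete. In particular, $(Z_{p,\beta}(t))_{t\in[0,1]}$ is determinate for every $p$.
\end{Thm}

No self-similarity, stationarity or Gaussian structure is required of the competing process. For $p=3$ and $p\ge5$, the theorem also shows that the process sampled at the integers is indeterminate. Sufficiency of the density condition is a special case of the next result.

\begin{Thm}\label{Thm:Wick}
Suppose Assumption \ref{ass} holds. Let $P$ be a homogeneous polynomial of degree $p\ge1$ on $\R^m$ with $pD<d$, and let $O\subset\R^d$ be open. Then $(\Phi_P(f))_{f\in C_c^\infty(O)}$ is complete, and hence determinate. The same holds jointly for any collection of such polynomials, possibly of different degrees.
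\end{Thm}

This covers the limit fields of Dobrushin and Major \cite{DM} and their vector-valued analogues, provided the spectral density is bounded on the unit sphere. It also shows that each Wick power of the planar massive free field is characterized by its correlation functions.

\begin{Cor}[Method of moments]\label{Cor:mom}
Let $(Y_n(t))_{t\in[0,1]}$ be processes with finite moments, and let $\sigma\in\R$. Suppose that
\[
\E[Y_n(t_1)\cdots Y_n(t_r)]\to\sigma^r\,\E[Z_{p,\beta}(t_1)\cdots Z_{p,\beta}(t_r)]
\]
for all $r\ge1$ and $t_1,\ldots,t_r\in[0,1]$. Then $Y_n\ConvFDD\sigma Z_{p,\beta}$. The analogous statement holds for the families in Theorem \ref{Thm:Wick}.
\end{Cor}

As an illustration, the computation in \cite{Bai} is enough to give the limit theorem conjectured there \cite[Conjecture 3.4]{Bai}.

\begin{Cor}\label{Cor:flow}
Let $(X_k)$ be given by \eqref{eq:flow} under the standing assumptions of \cite[Section 3]{Bai}, with invariant measure $\mu$ and rate sequence $(b_n)$ regularly varying of index $1-\beta$. For every $p$ with $p(1-\beta)<1$,
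\[
\Big(\frac{b_n^{p/2}}{n}\sum_{k=1}^{\lfloor nt\rfloor}X_k\Big)_{t\in[0,1]}\Rightarrow\Big(\frac{p!}{H(2H-1)}\Big)^{1/2}\mu^p(f)\,\big(Z_{p,\beta}(t)\big)_{t\in[0,1]}\quad\text{in }D[0,1].
\]
\end{Cor}

\begin{Rem}
Self-similarity and stationary increments alone do not imply determinacy in a finite sum of chaoses. Let $B_H$ be a fractional Brownian motion and $N$ an independent standard normal variable. Let $Y$ be a symmetric variable, independent of $B_H$, with the moments of $N^3$ but a different law \cite{Berg}. Then $N^3B_H$ and $YB_H$ have the same joint moments. Their laws differ, because $|Y|$ can be recovered from the quadratic variations of $YB_H$. We do not know which of the generalized Hermite processes of \cite{BT} are determinate.
\end{Rem}

\section{Proofs of the main results}\label{Sec:proofs}

The joint moments of $\Phi_P$ determine the moments of every element of the closed algebra that $\Phi_P$ generates. We show that this algebra contains a positive definite Wick square of $\xi$. The Wick square has exponential moments, so the algebra also contains the indicator of every event defined by it. We then find such events, exhausting the probability space, on which $\Phi_P(f)$ has exponential moments. Section \ref{sec:red} reduces Theorem \ref{Thm:Wick} to these two facts, and Sections \ref{sec:square} and \ref{sec:tame} prove them. The remaining results are proved in Sections \ref{sec:Herm} and \ref{sec:cor}.

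\subsection{Reduction}\label{sec:red}

If $p=1$ or $P=0$, Theorem \ref{Thm:Wick} follows from Lemma \ref{Lem:complete}(b). So let $p\ge2$ and $P\ne0$. In particular $2D<d$.

Assumption \ref{ass} is preserved when a surjective real linear map is applied to $\xi$. The polynomial $P$ depends only on the projection of its argument onto the orthogonal complement of $\{v:\partial_vP\equiv0\}$. Replacing $\xi$ by its projection, we may assume that
\begin{equation}\label{eq:nondeg}
\partial_vP\not\equiv0\qquad\text{for all }v\in\R^m\setminus\{0\}.
\end{equation}
Write $\cl A=\cl A\big((\Phi_P(f))_{f\in C_c^\infty(O)}\big)$.

\begin{Pro}\label{Pro:square}
There is a positive definite quadratic form $P_2$ on $\R^m$ such that $Q(\theta):=\Phi_{P_2}(\theta)$ belongs to $\cl A$ for all $\theta\in\cl B(O)$.
\end{Pro}

\begin{Pro}\label{Pro:tame}
Let $f\in C_c^\infty(O)$ have support of diameter at most $1$. There is an a.s.\ finite random variable $R$, measurable with respect to $(Q(\theta))_{\theta\in\cl B(O)}$, such that
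\[
\E\big[e^{|\Phi_P(f)|}1_{\{R\le\rho\}}\big]<\infty\qquad\text{for every }\rho<\infty.
\]
\end{Pro}

\begin{proof}[Proof of Theorem \ref{Thm:Wick}]
Each $Q(\theta)$ lies in the second chaos, so it is complete by Lemma \ref{Lem:complete}(b). By Proposition \ref{Pro:square} and \eqref{eq:meas}, it is $\Sigma(\cl A)$-measurable. Take $f$ and $R$ as in Proposition \ref{Pro:tame}. Then $1_{\{R\le\rho\}}\in\cl A$, and hence $\Phi_P(f)1_{\{R\le\rho\}}\in\cl A$. This product has an exponential moment, so it too is complete and $\Sigma(\cl A)$-measurable. Letting $\rho\to\infty$ shows that $\Phi_P(f)$ is $\Sigma(\cl A)$-measurable.

A partition of unity extends this to all $f\in C_c^\infty(O)$, so the family is complete. Unions of complete families are complete, and Lemma \ref{Lem:complete}(a) gives determinacy.
\end{proof}

\subsection{Recovering the Wick square}\label{sec:square}

\begin{proof}[Proof of Proposition \ref{Pro:square}]
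By \eqref{eq:var} and hypercontractivity, it suffices to treat $\theta\in C_c^\infty(O)$. For $K\ge1$ put
\[
F_K(x)=\Phi_P(\phi_{1/K}(\cdot-x))=I_p\big(e^{-ix\cdot\bar k}\,\wh\phi(\bar k/K)\,\mathsf T\big),\qquad
V_K=s(K)^{1-p}\int\theta(x)\big(F_K(x)^2-\E F_K(x)^2\big)dx.
\]
The map $x\mapsto F_K(x)$ is continuous into $L^{\infty-}$. For large $K$ it takes values in $\cl A$ on the support of $\theta$, and then $V_K\in\cl A$. By \eqref{eq:product},
\[
V_K=\sum_{r=1}^p(p-r)!\binom pr^2V_{K,r},\qquad V_{K,r}=I_{2r}\big(\wh\theta(\bar u+\bar v)\,\mathsf M_{K,r}(\bar u,\bar v)\big),
\]
where $u,v\in(\R^d)^r$ are the variables of the kernel and
\[
\mathsf M_{K,r}(y,z)=s(K)^{1-p}\int_{(\R^d)^{p-r}}\wh\phi\Big(\frac{y+\bar k}K\Big)\wh\phi\Big(\frac{z-\bar k}K\Big)G_r(k)\,dk .
\]
The tensor $G_r(k)$ is obtained from $\mathsf T\otimes\mathsf T$ by contracting $p-r$ indices of the first factor with $p-r$ indices of the second, through $g(k_1),\ldots,g(k_{p-r})$. For $r=p$ there is no integral and $\bar k=0$. Since $|G_r(k)|\le C\prod_jw(k_j)$ and $|\wh\phi|\le1$, the bound \eqref{eq:conv} gives
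\[
|\mathsf M_{K,r}(y,z)|\le Ca_{K,r}(y),\qquad a_{K,r}(y):=s(K)^{1-p}s(K+|y|)^{p-r}(1+|y|/K)^{-d}.
\]
We have $s(\lambda K)\le C\lambda^{d/p}s(K)$ for $\lambda,K\ge1$. Therefore
\begin{equation}\label{eq:dom}
a_{K,r}(y)\,s(|y|)^{r-1}\le C\qquad\text{for all }K\ge1,\ y\in\R^d.
\end{equation}

\emph{The terms $r\ge2$.} Apply Lemma \ref{Lem:conv} to $w_r(y)$, and \eqref{eq:conv} with $K=1$ to the integral in $z$. This gives
\begin{align*}
\E V_{K,r}^2&\le C\iint|\wh\theta(y+z)|^2a_{K,r}(y)^2w_r(y)w_r(z)\,dy\,dz\\
&\le C\int\big[a_{K,r}(y)s(|y|)^{r-1}\big]^2\,w(y)s(|y|)\langle y\rangle^{-d}dy.
\end{align*}
The weight $w(y)s(|y|)\langle y\rangle^{-d}$ is integrable because $2D<d$. The bracket is bounded by \eqref{eq:dom}. For $r\ge2$ it tends to $0$ at each $y$, since $s(K)\to\infty$. Hence $V_{K,r}\to0$ in $L^2$.

\emph{The term $r=1$.} By \eqref{eq:dom}, the matrices $\mathsf M_{K,1}(y,z)$ are uniformly bounded. Put $\mathsf M_K=\mathsf M_{K,1}(0,0)$. As $\wh\phi$ is even and Lipschitz,
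\[
\Big|\wh\phi\Big(\frac{y+\bar k}K\Big)\wh\phi\Big(\frac{z-\bar k}K\Big)-\wh\phi\Big(\frac{\bar k}K\Big)^2\Big|
\le\frac{C|z|}K\Big|\wh\phi\Big(\frac{y+\bar k}K\Big)\Big|+\frac{C|y|}K\Big|\wh\phi\Big(\frac{\bar k}K\Big)\Big|.
\]
With \eqref{eq:conv} and \eqref{eq:dom}, this yields $|\mathsf M_{K,1}(y,z)-\mathsf M_K|\le C(|y|+|z|)/K$.

The matrix $\mathsf M_K$ is Hermitian, and it is real by the symmetry $k\mapsto-k$. For $v\in\R^m$, let $\mathsf T_v$ be the symmetric tensor of $\partial_vP/p$. Then
\[
v^\top\mathsf M_Kv=s(K)^{1-p}\int\wh\phi(\bar k/K)^2\,\big\langle\mathsf T_v,\ (g(k_1)\otimes\cdots\otimes g(k_{p-1}))\mathsf T_v\big\rangle\,dk .
\]
The integrand is nonnegative. Restrict the integral to $|k_1|,\ldots,|k_{p-1}|\le\delta K$, with $\delta$ so small that $\wh\phi(\bar k/K)\ge1/2$ there. For large $K$, Assumption \ref{ass} and \eqref{eq:nondeg} give
\[
v^\top\mathsf M_Kv\ge c\,\big(s(\delta K)/s(K)\big)^{p-1}|\mathsf T_v|^2\ge c|v|^2 .
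\]
So $\mathsf M_K$ converges to a positive definite matrix $\mathsf M$ along a sequence $K\to\infty$ that does not depend on $\theta$. Set $P_2(y)=y^\top\mathsf My$. The function $|\wh\theta(y+z)|^2w(y)w(z)$ is integrable, so dominated convergence gives $V_{K,1}\to Q(\theta)$ in $L^2$ along this sequence.

Thus $V_K\to p\cdot p!\,Q(\theta)$ in $L^2$, and by hypercontractivity in $L^{\infty-}$.
\end{proof}

\subsection{Exponential moments given the Wick square}\label{sec:tame}

After a linear change of $\xi$, we may assume that $P_2(y)=|y|^2$. Fix exponents
\[
D<\gamma_0<\gamma<d/p,
\]
and note that $s(r)\le C(1+r)^{\gamma_0}$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on the support of $f$ and supported in the interior of a cube of side $2\pi$. We regard functions supported in this cube as functions on the torus $\mathbb T^d$. For $v=\sum_{l\in\mathbb Z^d}v_le^{il\cdot x}$, we use the Sobolev norms $\|v\|_{(a)}^2=\sum_l\langle l\rangle^{2a}|v_l|^2$.

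Let $(\psi_n)_{n\ge0}$ be the real kernels of a smooth Littlewood--Paley decomposition $v=\sum_n\psi_n*v$ on $\mathbb T^d$. The spectrum of $\psi_n$ lies in $\{|l|\le2^{n+1}\}$, and also in $\{|l|\ge2^{n-1}\}$ if $n\ge1$. Moreover $\|\psi_n\|_1\le C$ and $\|\psi_n\|_\infty\le C2^{nd}$. By Bernstein's inequality, there are grids $\cl G_n\subset\mathbb T^d$ with at most $C2^{nd}$ points such that $\|v\|_\infty\le2\max_{\cl G_n}|v|$ whenever $v$ has spectrum in $\{|l|\le2^{n+1}\}$.

Put $\varphi_{n,x}=\chi\,\psi_n(x-\cdot)\in C_c^\infty(O)$. For a field or a continuous function $y$, with $y(\varphi)=\int\varphi y$ in the latter case, define
\[
\|y\|_*=\sup_{n\ge0}\max_{x\in\cl G_n}2^{-n\gamma/2}|y(\varphi_{n,x})|.
\]
The random variable in Proposition \ref{Pro:tame} will be
\[
R=\sup_{n\ge0}\max_{x\in\cl G_n}2^{-n\gamma}\big|Q(|\varphi_{n,x}|)\big| .
\]
The first lemma shows that $\|\xi\|_*$ has much lighter than Gaussian tails on events where $R$ is bounded.

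\begin{Lem}\label{Lem:A}
We have $R<\infty$ a.s., $\sup_\epsilon\E\|\xi^\epsilon\|_*<\infty$, and $\E\|\xi^\epsilon-\xi\|_*\to0$ as $\epsilon\to0$. Moreover,
\begin{equation}\label{eq:A}
\Pb\big(\|\xi\|_*^2>C(R+z)\big)\le Ce^{-z^p},\qquad z\ge1.
\end{equation}
\end{Lem}
\begin{proof}
Fix $n$ and $x$. Write $\varphi=\varphi_{n,x}$, $\theta=|\varphi|$ and $q=p/(p-1)\in(1,2]$. Then $\|\theta\|_1\le C$ and $\|\theta\|_q\le C2^{nd/p}$. Identify symmetric kernels of order two with Hilbert--Schmidt operators on $\HH$. Then $Q(\theta)=I_2(\mathsf A)$, where
\[
\langle\mathsf Au,u\rangle=\int\theta|h_u|^2 .
\]

We first bound the Schatten norm $\|\mathsf A\|_{S_q}$. We have $\mathsf A=\mathsf B^*\mathsf B$ with $\mathsf Bu=\theta^{1/2}h_u$. The map $u\mapsto g^{1/2}u$ embeds $\HH$ isometrically in $L^2(\R^d;\mathbb C^m)$, and it makes $\mathsf B$ a restriction of the operator with kernel $\theta(x)^{1/2}e^{ik\cdot x}g(k)^{1/2}$. Split this kernel at $|k|=2^n$.

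The part $|k|\le2^n$ has squared Hilbert--Schmidt norm at most $C\|\theta\|_1s(2^n)$. For the other part, apply to each matrix entry the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Sim}: for $2\le r<\infty$, a kernel $a(x)e^{ik\cdot x}b(k)$ has $S_r$ norm at most $C\|a\|_r\|b\|_r$. With $r=2q$, the squared norm of this part is at most
\[
C\|\theta\|_q\,\|w1_{\{|k|>2^n\}}\|_q\le C2^{nd/p}\,2^{n(D-d/p)}=C2^{nD}.
\]
The norm of $w$ here is finite because $pD<d$. Altogether,
\begin{equation}\label{eq:schatten}
\|\mathsf A\|_{S_q}=\|\mathsf B\|_{S_{2q}}^2\le\sigma_n:=C2^{n\gamma_0}.
\end{equation}

Choose $c_0>0$ with $c_0\|\theta\|_1\le1$ for all $n$ and $x$, and put $\mathsf A_0=c_0\sum_a(\wh\varphi e_a)^{\otimes2}$. By the Cauchy--Schwarz inequality,
\[
\langle\mathsf A_0u,u\rangle=c_0\Big|\int\varphi h_u\Big|^2\le\int\theta|h_u|^2.
\]
So $0\le\mathsf A_0\le\mathsf A$. Since $\mathsf A_0$ has rank at most $m$,
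\begin{equation}\label{eq:trace}
c_0\E|\xi(\varphi)|^2=\operatorname{tr}\mathsf A_0\le m\sigma_n .
\end{equation}

As $q\le2$, \eqref{eq:schatten} gives $\E Q(\theta)^2\le2\sigma_n^2$. By hypercontractivity, $\E R^r\le C\sum_n2^{nd}2^{-nr(\gamma-\gamma_0)}$, which is finite for large $r$. Up to a constant, the bound \eqref{eq:trace} also holds for $\xi^\epsilon$ and $\xi^\epsilon-\xi$, because $|\wh\phi|\le1$. The same summation, together with dominated convergence in the sum over $(n,x)$, proves the two claims about $\xi^\epsilon$.

It remains to prove \eqref{eq:A}. Since $I_2(\mathsf A_0)=c_0|\xi(\varphi)|^2-\operatorname{tr}\mathsf A_0$,
\begin{equation}\label{eq:compare}
c_0|\xi(\varphi)|^2\le Q(\theta)+m\sigma_n-I_2(\mathsf A-\mathsf A_0).
\end{equation}
Write $I_2(\mathsf A-\mathsf A_0)=\sum_i\lambda_i(N_i^2-1)$ with independent standard normal $N_i$. As $0\le\mathsf A-\mathsf A_0\le\mathsf A$, we have $\lambda_i\ge0$ and $\sum_i\lambda_i^q\le\sigma_n^q$. For $a\ge0$,
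\[
\log\E e^{-a(N_1^2-1)}=a-\tfrac12\log(1+2a)\le\min(a,a^2)\le a^q.
\]
Markov's inequality with exponential parameter $z^{p-1}/\sigma_n$ now gives
\[
\Pb\big(-I_2(\mathsf A-\mathsf A_0)>2\sigma_nz\big)\le\exp(-2z^p+z^p)=e^{-z^p}.
\]
Apply this with $z2^{n(\gamma-\gamma_0)}$ in place of $z$, and sum over $n$ and $x\in\cl G_n$. For $z\ge1$ the total probability is at most $Ce^{-z^p}$. Outside these events, \eqref{eq:compare} gives $\|\xi\|_*^2\le C(R+z)$.
\end{proof}

The second lemma shows that $\Phi_P(f)$ has Gaussian tails on events where $\|\xi\|_*$ is bounded. Combining Borell's inequality with a deterministic bound on shifts is a known device; see, e.g., \cite{FO}.

\begin{Lem}\label{Lem:B}
There is a constant $C$ such that, for all $t,\Lambda\ge1$,
\[
\Pb\big(|\Phi_P(f)|>Ct\Lambda^{p-1},\ \|\xi\|_*<\Lambda\big)\le e^{-t^2/2}.
\]
\end{Lem}
\begin{proof}
The pair $(\Phi^\epsilon_P(f),\|\xi^\epsilon\|_*)$ converges in probability to $(\Phi_P(f),\|\xi\|_*)$, and the event is defined by strict inequalities. So it is enough to prove the bound for the mollified pair, with $C$ independent of $\epsilon$.

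For a continuous function $y$ on the cube and $|\alpha|\le p$, put $W_\alpha(y)=f\cdot\wick{\partial^\alpha P}(y)$. Let $j=p-|\alpha|$. If $j=0$, then $W_\alpha(y)$ is a fixed multiple of $f$. If $j\ge1$, then by \eqref{eq:var} and \eqref{eq:conv} the $l$-th Fourier coefficient of $W_\alpha(\xi^\epsilon)$ has second moment at most $C\langle l\rangle^{j\gamma_0-d}$. In both cases $\E\|W_\alpha(\xi^\epsilon)\|^2_{(-j\gamma/2)}\le C$. Together with Lemma \ref{Lem:A}, this shows that the closed set
\[
\cl C=\big\{y:\ \|y\|_*\le C_0,\ \ \|W_\alpha(y)\|_{(-(p-|\alpha|)\gamma/2)}\le C_0\text{ for all }|\alpha|\le p\big\}
\]
satisfies $\Pb(\xi^\epsilon\in\cl C)\ge1/2$ for some $C_0$ independent of $\epsilon$.

Suppose that $\xi^\epsilon=y+h$ as in \eqref{eq:borell}, and that $\|\xi^\epsilon\|_*<\Lambda$. Consider the smooth function $U=\chi h$ and its blocks $U_n=\psi_n*U$. Since $U_n(x)=h(\varphi_{n,x})$ and $\|h\|_*\le\Lambda+C_0$,
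\begin{equation}\label{eq:Uinf}
\|U_n\|_\infty\le C\Lambda2^{n\gamma/2}.
\end{equation}
For a real trigonometric polynomial $v$, the Cauchy--Schwarz inequality gives $|\wh{\chi v}(k)|^2\le C\sum_l|v_l|^2|\wh\chi(k-l)|$. By \eqref{eq:conv},
\[
\Big|\int vU\Big|^2\le t^2\,\E|\xi^\epsilon(\chi v)|^2\le Ct^2\int|\wh{\chi v}|^2w\le Ct^2\|v\|^2_{((\gamma-d)/2)}.
\]
By duality $\|U\|_{((d-\gamma)/2)}\le Ct$, and so
\begin{equation}\label{eq:U2}
\|U_n\|_2\le Ct\,2^{n(\gamma-d)/2}.
\end{equation}

Let $1\le|\alpha|\le p$. Insert $U=\sum_nU_n$ in each factor of $U^\alpha$, and group the resulting products by their largest index $n$. The $n$-th group has spectrum in $\{|l|\le p2^{n+1}\}$. Use \eqref{eq:U2} for one factor of index $n$ and \eqref{eq:Uinf} for the others. The $L^2$ norm of the group is then at most $Ct2^{n(\gamma-d)/2}(\Lambda2^{n\gamma/2})^{|\alpha|-1}$. Since $p\gamma<d$,
\[
\|U^\alpha\|_{((p-|\alpha|)\gamma/2)}\le Ct\Lambda^{|\alpha|-1}\sum_{n\ge0}2^{n(p\gamma-d)/2}\le Ct\Lambda^{p-1}.
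\]
The final bound also holds for $\alpha=0$, where $U^\alpha=1$. As $h=U$ on the support of $f$, formula \eqref{eq:taylor} and Sobolev duality give
\[
|\Phi_P^\epsilon(f)|=\Big|\sum_{|\alpha|\le p}\frac1{\alpha!}\int U^\alpha\,W_\alpha(y)\Big|\le Ct\Lambda^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:tame}]
Let $t\ge1$ satisfy $t^{2/p}\ge\rho$. Apply \eqref{eq:A} with $z=t^{2/p}$, and Lemma \ref{Lem:B} with $\Lambda$ equal to a large constant times $t^{1/p}$. We obtain
\[
\Pb\big(|\Phi_P(f)|>Ct^{2-1/p},\ R\le\rho\big)\le Ce^{-t^2/2}.
\]
Since $2-1/p<2$, the variable $\Phi_P(f)1_{\{R\le\rho\}}$ has exponential moments of all orders.
\end{proof}

\subsection{Proof of the theorem on Hermite processes}\label{sec:Herm}

We now work in the setting of \eqref{eq:ZPhi} and write $Z=Z_{p,\beta}$. The order $4$ is exceptional because its lower tail is light. The next lemma is a stability bound of the type familiar from quartic field theories; compare the estimates in \cite{BG}.

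\begin{Lem}\label{Lem:four}
If $p=4$, then $\E e^{cZ(1)_-}<\infty$ for some $c>0$.
\end{Lem}
\begin{proof}
Fix $D<\gamma<1/4$. Let $\Pi_n$ be the operator that averages a function on $[0,1]$ over the dyadic intervals of length $2^{-n}$. For a continuous function $y$, write $W_j(y)$ for the Wick ordered $j$-th power $\wick{y^j}$. By the first inequality in \eqref{eq:var} and scaling, the average of $W_j(\xi^\epsilon)$ over such an interval has second moment at most $C2^{njD}$. By hypercontractivity and summation over the intervals, the closed set
\[
\cl C=\Big\{y:\ \Big|\int_0^1W_4(y)\Big|\le C_0,\ \ \|\Pi_nW_j(y)\|_\infty\le C_02^{3n\gamma/2}\ \text{ for }n\ge0,\ j=1,2,3\Big\}
\]
satisfies $\Pb(\xi^\epsilon\in\cl C)\ge1/2$ for some $C_0$ independent of $\epsilon$.

Let $t\ge1$ and $\xi^\epsilon=y+h$ as in \eqref{eq:borell}. By Plancherel's theorem,
\[
\|h(\cdot+\delta)-h\|_{L^2(\R)}^2\le Ct^2\sup_k|e^{ik\delta}-1|^2|k|^{D-1}\le Ct^2|\delta|^{1-D}.
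\]
From now on norms are taken on $[0,1]$. Averaging over $|\delta|\le2^{-n}$ gives $\|h-\Pi_nh\|_2\le Ct2^{-n(1-D)/2}$. Since $|\int_0^1h|\le Ct$, we also have $\|h\|_2\le Ct$. Put $L=\|h\|_4$. For $i=1,2,3$, the Cauchy--Schwarz inequality gives $\|h^i\|_1\le CtL^{i-1}$ and
\[
\|h^i-\Pi_n(h^i)\|_1\le2\|h^i-(\Pi_nh)^i\|_1\le CtL^{i-1}2^{-n(1-D)/2}.
\]
With $\Pi_{-1}=0$, it follows that
\[
\Big|\int_0^1h^iW_{4-i}(y)\Big|\le\sum_{n\ge0}\|(\Pi_n-\Pi_{n-1})(h^i)\|_1\,\|\Pi_nW_{4-i}(y)\|_\infty\le CtL^{i-1},
\]
because $3\gamma+D<1$. By \eqref{eq:taylor},
\[
\Phi_P^\epsilon(1_{[0,1]})\ge L^4-Ct(1+L^2)\ge-Ct^2.
\]
Letting $\epsilon\to0$ gives $\Pb(Z(1)<-Ct^2)\le e^{-t^2/2}$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Herm}]
\emph{Part 1: sufficiency.} Suppose that $S$ is dense in $(0,\tau)$. By \eqref{eq:var} and hypercontractivity, the families $(Z(t))_{t\in S}$ and $(\Phi_P(f))_{f\in C_c^\infty(0,\tau)}$ have the same closed linear span in $L^{\infty-}$. They thus generate the same closed algebra and, up to null sets, the same $\sigma$-field. Completeness follows from Theorem \ref{Thm:Wick}.

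If $p\in\{1,2,4\}$, each $Z(t)$ is complete by Lemma \ref{Lem:complete}(b). For $p=4$ this uses Lemma \ref{Lem:four} and self-similarity. Hence $(Z(t))_{t\in S}$ is complete for every $S$.

\medskip
\emph{Part 2: necessity.} Let $p=3$ or $p\ge5$, and suppose that $S$ misses a bounded interval $(a,b)\subset(0,\tau)$. Pick $t_0\in S$ with $t_0\ge b$. Take a nonzero $h\in C_c^\infty(a,b)$ with $h\ge0$. Then $u=\wh h/(2\pi g)$ lies in $\HH$ and $h_u=h$. Scale $h$ so that $\|u\|_\HH=1$. The standard normal variable $N=I_1(u)$ is independent of $\cl F=\sigma(I_1(v):v\perp u)$, and $\xi^\epsilon-N\,h*\phi_\epsilon$ is $\cl F$-measurable.

By \eqref{eq:taylor}, $\Phi_P^\epsilon(f)$ is a polynomial in $N$ with coefficients in $L^2(\cl F)$, and the coefficient of $N^p$ is $\int f(h*\phi_\epsilon)^p$. If $f$ vanishes on $(a,b)$, then $\Phi_P^\epsilon(f)$ is $\cl F$-measurable for small $\epsilon$. By independence, $L^2$ convergence of such polynomials implies $L^2$ convergence of their coefficients. Letting $\epsilon\to0$, we conclude that:
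\begin{itemize}
\item $Z(t)$ for $t\le a$, and $Z(t)-Z(t_0)$ for $t\ge b$, are $\cl F$-measurable;
\item $Z(t_0)=\pi(N)$, where $\pi(z)=c_pz^p+\sum_{j<p}Y_jz^j$, $c_p>0$ is a constant, and the $Y_j$ are $\cl F$-measurable.
\end{itemize}
The conditional density of $Z(t_0)$ given $\cl F$ is
\[
\varrho(x)=\sum_{z\in\R:\ \pi(z)=x}\frac{e^{-z^2/2}}{\sqrt{2\pi}\,|\pi'(z)|}.
\]
Choose $x_0>0$ such that $B=\{\max_j|Y_j|\le x_0\}$ has positive probability. On $B$, the equation $\pi(z)=x$ has a real root for all $x\ge x_0$, and for all real $x$ if $p$ is odd. Every root satisfies $|z|\le C(1+|x|^{1/p})$. So on $B$, for almost all such $x$,
\begin{equation}\label{eq:lower}
\varrho(x)\ge c\exp(-C|x|^{2/p}).
\end{equation}

We now use a classical Stieltjes perturbation, as in \cite{Berg}. For $L>0$ put
\[
\nu(x)=\begin{cases}
\Re\exp\big(-Le^{i\pi/3}|x|^{2/3}\big),&p=3,\\[2pt]
1_{\{x>x_0\}}\,\Im\exp\big(-Le^{2i\pi/p}(x-x_0)^{2/p}\big),&p\ge5.
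\end{cases}
\]
For $\Re\zeta>0$ we have
\[
\int_0^\infty x^ne^{-\zeta x^{2/p}}dx=\frac p2\,\Gamma\Big(\frac{p(n+1)}2\Big)\zeta^{-p(n+1)/2}.
\]
For $p\ge5$ and $\zeta=Le^{2i\pi/p}$ this is real for every $n$. For $p=3$ and $\zeta=Le^{i\pi/3}$ it is purely imaginary for even $n$, and $\nu$ is even. In both cases $\int x^n\nu(x)dx=0$ for all $n\ge0$. By \eqref{eq:lower}, we can take $L$ large and $\delta>0$ small so that $\delta1_B|\nu|\le\varrho$.

On an extension of the probability space, let $Y$ have conditional density $\varrho+\delta1_B\nu$ given $\cl F$. For $t\in S$, define
\[
Z'(t)=Z(t)\ \text{ if }t\le a,\qquad Z'(t)=Y+Z(t)-Z(t_0)\ \text{ if }t\ge b.
\]
The new conditional density is at most $2\varrho$, so $Z'$ has finite moments. Given $\cl F$, the variables $Y$ and $Z(t_0)$ have the same moments. Hence $Z'$ and $Z$ have the same joint moments on $S$. But the densities of $Z'(t_0)$ and $Z(t_0)$ differ by $\delta\Pb(B)\nu\ne0$.
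\end{proof}

\subsection{Proofs of the limit theorems}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{Cor:mom}]
The case $\sigma=0$ is immediate, so we may take $\sigma=1$. Given finitely many times, choose a countable dense set $S\subset[0,1]$ containing them. The laws of $(Y_n(t))_{t\in S}$ are tight in $\R^S$, because each coordinate is bounded in $L^2$. Every monomial is also bounded in $L^2$, and hence uniformly integrable. So each subsequential limit has the joint moments of $(Z_{p,\beta}(t))_{t\in S}$. By Theorem \ref{Thm:Herm}, it has the same law.

For the families in Theorem \ref{Thm:Wick}, choose instead a countable $L^2$-dense subfamily containing the given coordinates. It generates the same closed algebra, so it is complete, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:flow}]
Suppose first that the L\'evy measure of $M$ is finite and has all moments. By \cite[Proposition 4.6]{Bai}, which is proved for every $p$, the joint moments of the normalized partial sum process converge to those of $c\,\mu^p(f)Z_{p,\beta}$ for some $c>0$. The relation $\E[X_kX_0]\sim p!\,\mu^p(f)^2b_k^{-p}$ of \cite[Corollary 3.1]{Bai} identifies $c^2=p!/(H(2H-1))$. Corollary \ref{Cor:mom} gives convergence of the finite-dimensional distributions.

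The two remaining steps in the proof of \cite[Theorem 3.3]{Bai} do not use $p\le2$. The $L^2$ approximation in \cite[Lemma 4.3]{Bai}, carried out there for general $p$, removes the restriction on the L\'evy measure. Tightness follows from the regular variation, with index $2H>1$, of the bound on the variance of the partial sums.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai} S.~Bai. Limit theorems for conservative flows on multiple stochastic integrals. \emph{J. Theoret. Probab.} 35, 2022.

\bibitem{BaiRep} S.~Bai. Representations of Hermite processes using local time of intersecting stationary stable regenerative sets. \emph{J. Appl. Probab.} 57, 2020. arXiv:1910.07120.

\bibitem{BT} S.~Bai and M.~S. Taqqu. Generalized Hermite processes, discrete chaos and limit theorems. \emph{Stochastic Process. Appl.} 124, 2014.

\bibitem{BG} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} 169, 2020.

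\bibitem{Berg} C.~Berg. The cube of a normal distribution is indeterminate. \emph{Ann. Probab.} 16, 1988.

\bibitem{BC} C.~Berg and J.~P.~R. Christensen. Density questions in the classical theory of moments. \emph{Ann. Inst. Fourier} 31, 1981.

\bibitem{Bor} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 1975.

\bibitem{Bour} J.~Bourgain. Invariant measures for the Gross--Piatevskii equation. \emph{J. Math. Pures Appl.} 76, 1997.

\bibitem{CTV} A.~Chronopoulou, C.~A. Tudor and F.~G. Viens. Self-similarity parameter estimation and reproduction property for non-Gaussian Hermite processes. \emph{Commun. Stoch. Anal.} 5, 2011. arXiv:0807.1208.

\bibitem{DM} R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 1979.

\bibitem{FO} P.~Friz and H.~Oberhauser. A generalized Fernique theorem and applications. \emph{Proc. Amer. Math. Soc.} 138, 2010.

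\bibitem{Jan} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{OST} T.~Oh, K.~Seong and L.~Tolomeo. A remark on Gibbs measures with log-correlated Gaussian fields. arXiv:2012.06729.

\bibitem{Pet} L.~C. Petersen. On the relation between the multidimensional moment problem and the one-dimensional moment problem. \emph{Math. Scand.} 51, 1982.

\bibitem{PS} M.~Putinar and K.~Schm\"udgen. Multivariate determinateness. \emph{Indiana Univ. Math. J.} 57, 2008. arXiv:0810.0840.

\bibitem{Sch} K.~Schm\"udgen. \emph{The Moment Problem}. Springer, 2017.

\bibitem{Sim} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd edition. American Mathematical Society, 2005.

\bibitem{Slud} E.~V. Slud. The moment problem for polynomial forms in normal random variables. \emph{Ann. Probab.} 21, 1993.

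\bibitem{T77} M.~S. Taqqu. Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrsch. Verw. Gebiete} 40, 1977.

\bibitem{T79} M.~S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 1979.

\end{thebibliography}
\end{document}
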